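# Longest alternating subsequences from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stanley's generating function for the length of the longest alternating subsequence of a permutation. Cut a permutation after an increasing prefix in all possible ways. With suitable weights, the sum over these cuts collapses to a single term. Summing over permutations gives one linear equation for the generating function, and a division finishes the proof. The argument starts from the definition and uses no differential equation and no earlier enumeration.

## 1. The theorem

A *word* is a finite sequence of distinct integers. A word $c_1c_2\cdots c_k$ is *alternating* if $c_1>c_2<c_3>\cdots$. Let $\mathrm{as}(w)$ be the greatest length of an alternating subsequence of $w$. It is $0$ for the empty word and $1$ for a single letter.

Let $a_k(n)$ and $b_k(n)$ count the permutations $w\in\mathfrak S_n$ with $\mathrm{as}(w)=k$ and $\mathrm{as}(w)\le k$, respectively. Put

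$$
A(x,t)=\sum_{n,k\ge0}a_k(n)\,t^k\frac{x^n}{n!},\qquad
B(x,t)=\sum_{n,k\ge0}b_k(n)\,t^k\frac{x^n}{n!}.
$$

We work in $\mathbb Q[[x,t]]$ and write $\rho=\sqrt{1-t^2}=1-t^2/2-\cdots$.

**Theorem** (Stanley [8, Theorem 2.3]). *We have $A(x,t)=(1-t)B(x,t)$ and*

$$
B(x,t)=\frac1\rho\cdot\frac{1+\rho+te^{\rho x}}{1+\rho-te^{\rho x}}
=\frac{1+\rho+2te^{\rho x}+(1-\rho)e^{2\rho x}}{1+\rho-t^2+(1-\rho-t^2)e^{2\rho x}}.
\tag{1}
$$

The second expression is Stanley's. The first is a rearrangement of Gessel's simplification, also recorded in [8].

### Previous proofs

**Splitting at the largest letter.** Stanley [8] shows that some longest alternating subsequence contains the largest letter. This gives a quadratic recurrence with a parity condition, and then two coupled nonlinear differential equations for the even and odd parts of $A$. The formula is verified by substitution, for which he suggests a computer.

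**Reduction to alternating runs.** Bóna observed that $\mathrm{as}(w)$ can be expressed through the number of alternating runs of $w$ [8, §4]. The theorem then follows from the identity of David and Barton [3], which relates run polynomials to Eulerian polynomials, together with Euler's generating function. Carlitz [1] found an equivalent generating function for runs. Pan, Wang and Zeng [7] recently proved the David–Barton identity combinatorially, using the Hetyei–Reiner group action on trees.

**Noncommutative symmetric functions.** The statistic $\mathrm{as}(w)$ equals the number of *up-down runs* of $w$, that is, the number of maximal monotone segments of $0w$. Zhuang [9] counts up-down runs using a matrix version of Gessel's run theorem [4]. In [10] he relates them to Eulerian polynomials by counting words with bars and underlined letters.

**Grammatical calculus.** Ma [6] encoded the insertion recurrence for up-down runs in a three-variable grammar. Chen and Fu [2] justified this grammar directly by a labeling of permutations. They used it to compute the generating functions for left peaks and exterior peaks, and combined these to obtain (1). This is the simplest complete derivation I know of in the literature.

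### What is new

The contribution is the proof, and specifically the identity of Lemma 2, which holds for each permutation separately. I have not found this identity, or this proof of (1), in the literature.

The other two ingredients are familiar. Lemma 1 is a local form of the known description of $\mathrm{as}$ by runs or local extrema (see [8, §4] and [5]). Multiplying by an exponential to attach an increasing block is a classical device, which also underlies the run theorem [4]. Everything needed is proved below.

## 2. The proof

A word is *reverse alternating* if $c_1<c_2>c_3<\cdots$. Let $\mathrm{rs}(w)$ be the greatest length of a reverse alternating subsequence of $w$. Write $|w|$ for the length of $w$, and $w'$ for $w$ with its first letter deleted.

**Lemma 1.** *Let $w=w_1w_2\cdots$ have at least two letters, and let $k=\mathrm{as}(w)$.*

*(a) If $w_1<w_2$, then $\mathrm{as}(w')=k$ and $\mathrm{rs}(w)=k+1$.*

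*(b) If $w_1>w_2$, then $\mathrm{rs}(w')=\mathrm{rs}(w)=k-1$.*

*Proof.* (a) Take an alternating subsequence $c_1\cdots c_k$ of $w$. If $c_1<w_2$, replace $c_1$ by $w_2$. This is allowed: $c_2$, if present, is smaller than $w_2$ and is not the first letter of $w$, so it stands to the right of $w_2$.

Thus we may assume $c_1\ge w_2>w_1$. The subsequence then lies in $w'$, so $\mathrm{as}(w')=k$. Putting $w_1$ in front of it shows that $\mathrm{rs}(w)\ge k+1$. Equality holds because deleting the first term of a reverse alternating subsequence leaves an alternating one.

(b) Negate all letters, which interchanges $\mathrm{as}$ and $\mathrm{rs}$, and apply (a). ∎

Give each word a weight:

$$
f(v)=t^{\mathrm{rs}(v)}\quad\text{for } v\neq\varnothing,\qquad
f(\varnothing)=\frac{1+\rho-t}{\rho}.
$$

Define

$$
S(w)=\sum_{\substack{w=uv\\ u\text{ increasing}}}\rho^{|u|}f(v).
$$

The sum is over all ways to cut $w$ into an increasing prefix $u$ and a suffix $v$. Either part may be empty.

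**Lemma 2.** *For every nonempty word $w$,*

$$
S(w)=(1+\rho)\,t^{\mathrm{as}(w)-1}.
$$

*Proof.* We use induction on $|w|$. Let $k=\mathrm{as}(w)$.

If $w$ is a single letter, then $S(w)=t+\rho f(\varnothing)=1+\rho$.

If $w_1>w_2$, the only increasing prefixes are $\varnothing$ and $w_1$. By Lemma 1(b),

$$
S(w)=f(w)+\rho f(w')=(1+\rho)t^{k-1}.
$$

If $w_1<w_2$, the nonempty increasing prefixes of $w$ are exactly the words $w_1u$ with $u$ an increasing prefix of $w'$. By Lemma 1(a), induction, and $t^2+\rho^2=1$,

$$
S(w)=f(w)+\rho S(w')=t^{k+1}+\rho(1+\rho)t^{k-1}=(1+\rho)t^{k-1}.\qquad ∎
$$

*Proof of the theorem.* Replacing each letter $i$ by $n+1-i$ interchanges $\mathrm{as}$ and $\mathrm{rs}$ on $\mathfrak S_n$. Hence

$$
F:=\sum_{n\ge0}\ \sum_{v\in\mathfrak S_n}f(v)\frac{x^n}{n!}
=A-1+f(\varnothing)=A+\frac{1-t}{\rho}.
$$

To form a permutation $uv\in\mathfrak S_n$ with $u$ increasing of length $j$, choose the letters of $u$ in $\binom nj$ ways and arrange the others arbitrarily. The weight $f(v)$ depends only on the relative order of the letters of $v$. Therefore $\sum_{w\in\mathfrak S_n}S(w)$ is the coefficient of $x^n/n!$ in $e^{\rho x}F$.

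By Lemma 2, the series $te^{\rho x}F$ and $(1+\rho)F$ thus have the same coefficient of $x^n$ for every $n\ge1$. Their difference equals its value at $x=0$:

$$
(1+\rho-te^{\rho x})\,F=\frac{(1+\rho-t)^2}{\rho}=\frac{2(1+\rho)(1-t)}{\rho}.
\tag{2}
$$

The last step uses $t^2=(1+\rho)(1-\rho)$. The factor multiplying $F$ has constant term $2$, so we may divide by it. Subtracting $(1-t)/\rho$ then gives

$$
A=\frac{1-t}{\rho}\cdot\frac{1+\rho+te^{\rho x}}{1+\rho-te^{\rho x}}.
$$

Since $a_k(n)=b_k(n)-b_{k-1}(n)$, with $b_{-1}(n)=0$, we have $A=(1-t)B$. This proves the first expression in (1).

For the second, multiply its numerator and denominator by $(1+\rho+te^{\rho x})/(1+\rho)$. The numerator becomes $1+\rho+2te^{\rho x}+(1-\rho)e^{2\rho x}$, and the denominator becomes

$$
\rho(1+\rho)-\rho(1-\rho)e^{2\rho x}=1+\rho-t^2+(1-\rho-t^2)e^{2\rho x}.\qquad ∎
$$

## 3. Remarks

**An example.** The permutation $w=1342$ has $\mathrm{as}(w)=2$. Its cuts are $\varnothing\,|\,1342$, $1\,|\,342$, $13\,|\,42$ and $134\,|\,2$. The four suffixes have $\mathrm{rs}=3,3,1,1$, so

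$$
S(w)=t^3+\rho t^3+\rho^2t+\rho^3t=(1+\rho)(t^2+\rho^2)\,t=(1+\rho)\,t.
$$

**Where the constants come from.** The answer need not be known in advance. Treat $\rho$ and $f(\varnothing)$ as unknowns in Lemma 2. The descent case gives the value $(1+\rho)t^{k-1}$ for any choice of them. The ascent case preserves this value exactly when $t^2+\rho^2=1$, which explains the square root in (1). The one-letter case then determines $f(\varnothing)$.

**Comparison with earlier proofs.** The proofs in [8] and [2] first find a recurrence and then solve it, by differential equations or by grammatical calculus. One can shorten that route by combining Ma's convolution formula [6, Corollary 7] with Bóna's identity, which gives the single Riccati equation

$$
2\,\frac{\partial A}{\partial x}=(1+t)A^2-(1-t).
$$

Even then one must pass from subsequences to runs, prove both identities, and solve a nonlinear differential equation. The approaches in [7], [9] and [10] avoid differential equations, but they need a group action on trees, a matrix reciprocity theorem, or an enumeration of barred words followed by a change of variable.

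In the proof above, the case analysis is the comparison of $w_1$ with $w_2$. There is one unknown series, and its equation (2) is linear and contains no derivatives.
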